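\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,hmargin=2.4cm,vmargin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\im}{Im}

\title[Congruence of capillary hypersurfaces in a ball]{Congruence of capillary
hypersurfaces in a ball and Heintze--Karcher inequalities for all contact angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

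\begin{document}

\begin{abstract}
We extend the congruence theorem of Ros, in arbitrary codimension, to mean convex
capillary hypersurfaces of a half-ball with contact angle at most $\pi/2$, and show
that this range is optimal. We also remove the convexity and hemisphere assumptions on
the boundary from the congruence theorems of Guimar\~aes in the ball. In the minimal
case it suffices that both boundaries lie on unit spheres. Finally, we show that a
conjectured capillary Heintze--Karcher inequality is false as stated, and prove a
corrected form.
\end{abstract}

\maketitle

\section{Introduction}

The induced metric of a submanifold does not usually determine its position in space,
least of all in high codimension. Ros discovered that an upper bound on the mean
curvature can restore uniqueness. We call two immersions $\psi\colon\Sigma^n\to\R^{n+1}$
and $\psi'\colon\Sigma^n\to\R^{n+p}$ \emph{congruent} if $\psi'=\iota\circ\psi$ for an
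affine isometric embedding $\iota\colon\R^{n+1}\to\R^{n+p}$.

\begin{theorem}[Theorem 2 in \cite{Ros}]
Let $\psi\colon\Sigma^n\to\R^{n+1}$ be a closed embedded hypersurface with mean
curvature $H_\Sigma\ge0$. Every isometric immersion $\psi'\colon\Sigma^n\to\R^{n+p}$
whose mean curvature vector satisfies $|\vec H'|\le H_\Sigma$ is congruent to $\psi$.
\end{theorem}

Freitas and Guimar\~aes \cite{FrG} proved the analogue in a hemisphere. Recently
Guimar\~aes \cite{G} considered embedded hypersurfaces that meet a support $S$ at a
constant angle $\theta$. For a hyperplane and $\theta\le\pi/2$ he obtained congruence in
every codimension \cite[Theorem A]{G}. In the unit ball he treated free boundary minimal
hypersurfaces \cite[Theorem B]{G} and mean convex hypersurfaces with $\theta<\pi/2$
\cite[Theorem C]{G}. Both results in the ball require $p=1$ and the following condition.
\begin{quote}
$(\ast)$ The components of $\partial\Sigma$ bound disjoint mean convex domains of
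$\Sph^n$, each lying in an open hemisphere.
\end{quote}
Our first aim is to strengthen these three theorems.

Throughout, $\Sigma$ is compact and connected, with boundary $\Gamma\ne\emptyset$ and
outward conormal $\mu$. An embedded capillary hypersurface bounds a domain $\Omega$
together with a region $T\subset S$. The support $\hat S\subset\R^{n+p}$ of the second
immersion is a hyperplane with unit normal $\hat N$ if $S$ is a hyperplane, and the unit
sphere with $\hat N=x$ if $S=\Sph^n$. As in the proofs in \cite{G}, an immersion $\psi'$
is \emph{$\theta$-capillary} in $\hat S$ if $\psi'(\Gamma)\subset\hat S$ and
$\ip{\psi'_*\mu}{\hat N}=\sin\theta$.

\begin{main}\label{A}
Let $\psi\colon\Sigma^n\to\R^{n+1}$ be an embedded hypersurface with $H_\Sigma\ge0$,
$\theta$-capillary in $S$ with $\theta\in(0,\frac\pi2]$. Assume that $S$ is a
hyperplane, or that $S=\Sph^n$ and $\overline\Omega\subset\{|x|\le1,\ x_{n+1}>0\}$.
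Let $\psi'\colon\Sigma^n\to\R^{n+p}$, $p\ge1$, be an isometric immersion with
\[
|\vec H'|\le H_\Sigma,\qquad \psi'(\Gamma)\subset\hat S,\qquad
\ip{\psi'_*\mu}{\hat N}\ge\sin\theta\ \text{ on }\Gamma .
\]
Then $\psi'$ is congruent to $\psi$.
\end{main}

The half-ball condition holds, after a rotation, whenever $\Omega$ is a convex domain of
the ball and $\theta<\pi/2$. For a hyperplane the only novelty is the inequality between
the angles. The range of $\theta$ is optimal for both supports: the conclusion fails for
every $\theta>\pi/2$, even if $\psi'$ is $\theta$-capillary (Proposition~\ref{obtuse}).

The next two theorems need no half-ball. For minimal hypersurfaces we can discard
$(\ast)$, embeddedness, the contact angle and the bound on the codimension.

\begin{main}\label{B}
Let $\psi\colon\Sigma^n\to\R^{n+1}$ and $\psi'\colon\Sigma^n\to\R^{n+p}$ be isometric
immersions with $|\psi|=|\psi'|=1$ on $\Gamma$. They are congruent in each of the
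following cases.
\begin{enumerate}
\item[(i)] Both are minimal.
\item[(ii)] For a unit normal $\nu$ of $\psi$ we have $\ip\psi\nu<0$ and
$|\vec H'|\le H_\Sigma$ on $\Sigma$, and $\ip{\psi'_*\mu}{\psi'}\ge\ip{\psi_*\mu}{\psi}$
on $\Gamma$.
\end{enumerate}
\end{main}

For free boundary minimal hypersurfaces, Kusner and McGrath \cite[Proposition 3.1]{KM}
obtained (i) assuming that the coordinates span the first Steklov eigenspace, which in
the embedded case is their strengthening of the Fraser--Li conjecture. In codimension
one we can also allow obtuse angles.

\begin{main}\label{Cc}
Let $\psi,\psi'\colon\Sigma^n\to\R^{n+1}$ be isometric immersions, both
$\theta$-capillary in $\Sph^n$ with $\theta\in(0,\pi)$, and let $|\psi|<1$ on
$\Sigma\setminus\Gamma$. They are congruent in each of the following cases.
\begin{enumerate}
\item[(i)] $\theta\ne\pi/2$, $\psi$ is an embedding, $|\vec H'|\le H_\Sigma$, and every
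component of $T$ has connected boundary.
\item[(ii)] $n\ge3$, and the set of points where $\psi$ is not totally geodesic is
connected. This holds, for instance, if $H_\Sigma>0$.
\end{enumerate}
\end{main}

Part (i) contains \cite[Theorem C]{G} and covers every connected $\Gamma$. Part (ii) is a
capillary version of Sacksteder's theorem \cite{Sa} and assumes nothing about the shape
of $\Gamma$. We do not know whether the half-ball condition can be dropped from
Theorem~\ref{A} in general.

The second part concerns substatic manifolds $(\overline M^{n+1},g,V)$. Guimar\~aes
\cite[Theorem D]{G} proved a Heintze--Karcher inequality there for $\theta<\pi/2$. In
static manifolds with a suitable Killing field $Y$, he deduced
\begin{equation}\label{conj}
\int_\Sigma\frac{V+\cos\theta\,\ip Y\nu}{H_\Sigma}\ge\frac{n+1}n\int_\Omega V
\end{equation}
for constant $H_\Sigma$, and stated the expectation that constancy is unnecessary. In
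the Euclidean half-space and half-ball, \eqref{conj} had been conjectured by Jia, Xia
and Zhang \cite{JXZ}. It is known in Euclidean and hyperbolic half-spaces
\cite{JWXZ,HWXZ}. In the Euclidean half-ball, Wang and Xia \cite{WX24} proved it when
$\Sigma\subset\{x_{n+1}>|\cos\theta|\}$. We write $a_+=\max\{a,0\}$, and refer to
Section~\ref{prel} for the terminology.

\begin{main}\label{D}
Let $(\overline M^{n+1},g,V)$ be substatic on $\Omega$, with $V>0$ on
$\overline\Omega$. Suppose that $T$ is $V$-convex, that $H_\Sigma>0$, and that $\Sigma$
meets $T$ transversally at an angle at most $\theta\in(0,\pi)$. Let $Y$ be a Killing
field near $\overline\Omega$ with $\ip YN=V$ on $T$. Assume that
\begin{equation}\label{wind}
\cos\theta\,|Y|<V\quad\text{on }\overline\Omega,
\end{equation}
which is automatic for $\theta\ge\pi/2$. Then
\begin{equation}\label{HK}
\int_\Sigma\frac{\bigl(V+\cos\theta\,\ip Y\nu\bigr)_+}{H_\Sigma}
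\ge\frac{n+1}n\int_\Omega V .
\end{equation}
If equality holds, $\Sigma$ is umbilical wherever the numerator is positive.
\end{main}

In particular, \eqref{conj} holds whenever $|\cos\theta|\,|Y|<V$. In half-balls the
answer is complete.

\begin{main}\label{E}
In a geodesic half-ball of $\R^{n+1}$, of $\HH^{n+1}$, or of radius less than $\pi/2$ in
$\Sph^{n+1}$, with $V$ and $Y$ given by \eqref{fields}, Theorem~\ref{D} holds without
\eqref{wind}. The positive part cannot be omitted: for every $\theta\ne\pi/2$,
inequality \eqref{conj} fails for some strictly convex $\theta$-capillary hypersurface
of the Euclidean half-ball.
\end{main}

Section~\ref{prel} collects the notation and the Reilly formula that we use.
Theorems~\ref{A}, \ref{B} and~\ref{Cc} are proved in Section~\ref{cong}, and
Theorems~\ref{D} and~\ref{E} in Section~\ref{secHK}.

\section{Preliminaries}\label{prel}

We keep the notation of \cite{G}, writing $\ip\cdot\cdot$ for all metrics and subscripts
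for directional derivatives. The domain $\Omega$ is connected and relatively compact,
and $\partial\Omega=\Sigma\cup T$. The two smooth faces meet transversally along
$\Gamma=\Sigma\cap T$, so that near a point of $\Gamma$ there are coordinates in which
$\overline\Omega$ is a quadrant. Let $\nu$ and $N$ be the outward unit normals of
$\Sigma$ and $T$, and $\mu$ and $\bar\nu$ their outward conormals. At a point where the
contact angle is $\theta$,
\begin{equation}\label{frame}
\mu=\sin\theta\,N+\cos\theta\,\bar\nu,\qquad \nu=-\cos\theta\,N+\sin\theta\,\bar\nu .
\end{equation}
A face $\mathcal S$ with outward normal $\eta$ has second fundamental form
$h^{\mathcal S}=\ip{\bar\nabla_\cdot\eta}{\cdot}$ and mean curvature
$H_{\mathcal S}=\operatorname{tr}h^{\mathcal S}$. Accordingly,
$\Delta_\Sigma\psi=-H_\Sigma\nu$ and $\Delta_\Sigma\psi'=\vec H'$.

Let $d$ be the distance to $\Gamma$. We call $f$ \emph{regular} if, for some
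$\alpha\in(0,1)$, it belongs to
$C^{1,\alpha}(\overline\Omega)\cap C^\infty(\overline\Omega\setminus\Gamma)$ and
$|\bar\nabla^2f|\le Cd^{\alpha-1}$.

\begin{lemma}\label{reg}
Let $\Omega\subset\R^{n+1}$ have constant contact angle $\theta\in(0,\pi)$, let
$V\in C^\infty(\overline\Omega)$ be positive, and let $z\in C^\infty(\Sigma)$ and
$c\in C^\infty(T)$. The equation $\dv(V^2\bar\nabla f)=0$ has a regular solution with
$f=z$ on $\Sigma$ and
\begin{enumerate}
\item[(a)] $f_N=c$ on $T$, provided that $\theta<\pi/2$, or that $\theta=\pi/2$ and
$z_\mu=c$ on $\Gamma$; or
\item[(b)] $f=c$ on $T$, provided that $z=c$ on $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Solvability in $C^{1,\alpha}(\overline\Omega)$ is due to Lieberman \cite{L86,L89} for the
mixed problem with $\theta<\pi/2$ (see \cite[Appendix A]{JXZ}), and is classical for the
Dirichlet problem with $\theta<\pi$ \cite{Az}. In (a) with $\theta=\pi/2$, the
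compatibility condition lets us subtract from the weak solution a smooth function with
the same boundary data. Even reflection in Fermi coordinates of $S$ then gives, locally,
a homogeneous Dirichlet problem on a $C^{1,1}$ domain, with Lipschitz leading
coefficients and bounded remaining terms. Hence $f\in W^{2,q}$ for all $q<\infty$.

Smoothness away from $\Gamma$ is standard. For the bound on $\bar\nabla^2f(x)$, subtract
the first order Taylor polynomial of $f$ at the point of $\Gamma$ nearest to $x$, and
apply the Schauder estimates on a ball of radius a small multiple of $d(x)$.
\end{proof}

The following is a case of the weighted Reilly formula of Qiu and Xia \cite{QX}, with its
corner terms. For $V=1$ it is Reilly's formula \cite{Re}.

\begin{lemma}\label{reilly}
Let $V$ be affine and let $f$ be regular and harmonic on $\Omega\subset\R^{n+1}$. Then
\begin{align*}
-\int_\Omega V|\bar\nabla^2f|^2
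={}&\sum_{\mathcal S\in\{\Sigma,T\}}\int_{\mathcal S}
\Bigl[V\bigl(2f_\eta\Delta f+H_{\mathcal S}f_\eta^2+h^{\mathcal S}(\nabla f,\nabla f)\bigr)
+V_\eta|\nabla f|^2\Bigr]\\
&-\int_\Gamma V(f_\nu f_\mu+f_Nf_{\bar\nu}),
\end{align*}
where $\nabla$ and $\Delta$ are the operators of the face $\mathcal S$.
\end{lemma}

\begin{proof}
The field
$Z=V\bar\nabla^2f(\bar\nabla f)+\ip{\bar\nabla V}{\bar\nabla f}\bar\nabla f
-|\bar\nabla f|^2\bar\nabla V$
has divergence $V|\bar\nabla^2f|^2$. On a face we have
$\bar\nabla^2f(\eta,\eta)=-\Delta f-H_{\mathcal S}f_\eta$ and
$\bar\nabla^2f(\nabla f,\eta)=\ip{\nabla f_\eta}{\nabla f}-h^{\mathcal S}(\nabla f,\nabla f)$.
Hence $\ip Z\eta$ equals $\dv_{\mathcal S}(Vf_\eta\nabla f)$ minus the expression in
square brackets. Now apply the divergence theorem on $\Omega$ and on each face. This is
allowed because $Z=O(d^{\alpha-1})$, so that cutting off at distance $\varepsilon$ from
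$\Gamma$ costs $O(\varepsilon^\alpha)$, while $Vf_\eta\nabla f$ is continuous up to
$\Gamma$ and has integrable divergence.
\end{proof}

Finally, $(\overline M,g,V)$ is \emph{substatic} \cite{LX} if the first of the tensors
\[
\mathcal Q_V=(\bar\Delta V)g-\bar\nabla^2V+V\Ric,\qquad
\mathcal B_V^T=h^T-\frac{V_N}V\,g_T
\]
is nonnegative, and $T$ is \emph{$V$-convex} if the second is.

\section{Congruence}\label{cong}

As in \cite{Ros,G}, for embedded $\psi$ we extend $\psi'$ to a regular harmonic map
$F\colon\overline\Omega\to\R^{n+p}$ and sum Lemma~\ref{reilly} over its components. Since
$\psi'$ is isometric and $|\vec H'|\le H_\Sigma$, for $V>0$ the face $\Sigma$ contributes
\begin{equation}\label{sigma}
\int_\Sigma\Bigl[V\bigl(2\ip{F_\nu}{\vec H'}+H_\Sigma|F_\nu|^2+H_\Sigma\bigr)+nV_\nu\Bigr]
\ge\int_\Sigma\Bigl[VH_\Sigma(|F_\nu|-1)^2+nV_\nu\Bigr]\ge n\int_\Sigma V_\nu .
\end{equation}
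Condition $(\ast)$ serves in \cite{G} to extend $\psi'$ isometrically over $T$. We avoid
that step by imposing a Robin condition on $T$ and using the weight $x_{n+1}$, a
combination that was used for Heintze--Karcher inequalities in \cite{WX19,JXZ}.

\begin{proof}[Proof of Theorem~\ref{A}]
Let $F$ be harmonic in $\Omega$ and equal to $\psi'$ on $\Sigma$. If $S$ is a hyperplane,
put $V=1$ and require $F_N=\hat N$ on $T$. If $S=\Sph^n$, put $V=x_{n+1}$ and require
$F_N=F$ on $T$. In the latter case $V_N=V$, so the conditions on $f=F/V$ are
$\dv(V^2\bar\nabla f)=0$ and $f_N=0$. When $\theta=\pi/2$ the hypothesis forces
$\psi'_*\mu=\hat N$, which is the compatibility condition in both cases.
Lemma~\ref{reg}(a) therefore gives a regular solution $F$.

We claim that the face $T$ contributes
\begin{equation}\label{Tterm}
2\int_\Gamma V\ip{F_N}{F_{\bar\nu}}+n\int_TV_N .
\end{equation}
For a hyperplane the integrand is $2\ip{\hat N}{\Delta F}$, and the claim is Green's
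formula. For the sphere we have $h^T=g_T$ and $\Delta V=-nV$ on $T$. With
$\zeta=|F|^2-1$, the integrand is
\[
V\bigl(2\ip F{\Delta F}+n|F|^2+2|\nabla F|^2\bigr)=V\Delta\zeta-\zeta\Delta V+nV_N .
\]
On $\Gamma$ we have $\zeta=0$ and $\zeta_{\bar\nu}=2\ip{F_N}{F_{\bar\nu}}$, which gives
\eqref{Tterm}.

Since $V$ is harmonic, $\int_\Sigma V_\nu+\int_TV_N=0$. Lemma~\ref{reilly},
\eqref{sigma} and \eqref{Tterm} yield
\[
-\int_\Omega V|\bar\nabla^2F|^2\ge\int_\Gamma V\mathcal R,\qquad
\mathcal R=\ip{F_N}{F_{\bar\nu}}-\ip{F_\nu}{F_\mu}.
\]
This is the corner term that arises in \cite{G} for a hyperplane. If $\theta=\pi/2$, then
$\mu=N$ and $\nu=\bar\nu$, so $\mathcal R=0$. If $\theta<\pi/2$, then \eqref{frame} gives
$\cos\theta\,\bar\nu=\mu-\sin\theta\,N$ and $\cos\theta\,\nu=\sin\theta\,\mu-N$. As
$F_N=\hat N$ and $F_\mu=\psi'_*\mu$ are unit vectors along $\Gamma$,
\[
\cos\theta\,\mathcal R=2\bigl(\ip{\psi'_*\mu}{\hat N}-\sin\theta\bigr)\ge0 .
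\]
It follows that $\bar\nabla^2F=0$, that is, $F(x)=Bx+b$.

The quadratic form $|Bv|^2-|v|^2$ vanishes on every tangent space of $\Sigma$, and a
nonzero quadratic form vanishes on at most two hyperplanes. So $B$ is isometric unless
the Gauss map of $\Sigma$ is constant. In that case $\Sigma$ lies in a hyperplane on
which $F$ is isometric, and the conclusion holds as well.
\end{proof}

\begin{proposition}\label{obtuse}
Let $n\ge2$ and $\theta\in(\pi/2,\pi)$. In the half-space, and also in the half-ball,
there is an embedded $\theta$-capillary hypersurface that admits a $\theta$-capillary
isometric immersion $\psi'$ in $\R^{2n+2}$ with $|\vec H'|<H_\Sigma$ everywhere.
\end{proposition}

\begin{proof}
Let $\Sigma=[-\theta,\theta]\times\Sph^{n-1}$ and $\rho(s)=R+\sin s$ with $R>1$. The
embedding $\psi(s,\omega)=(\rho\,\omega,\cos s-\cos\theta)$ is $\theta$-capillary in
$\{x_{n+1}=0\}$. Its metric is $ds^2+\rho^2g_{\Sph^{n-1}}$, and
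$H_\Sigma=1+(n-1)\rho^{-1}\sin s$.

The map $j(\omega)=k^{-1}(e^{ik\omega_1},\dots,e^{ik\omega_n})$ immerses $\Sph^{n-1}$
isometrically in $\C^n$, with $|j|=\varepsilon:=\sqrt n/k$. Put
$\sigma(s)=(1-\varepsilon^2\cos^2s)^{1/2}$. For large $k$ there is $\lambda$ with
$0<\lambda\theta<\pi/2$ and $\sigma(\theta)\sin\lambda\theta=\sin\theta$. Define
\[
\psi'(s,\omega)=\bigl(\rho(s)j(\omega),c(s)\bigr)\in\C^n\times\C,\qquad
c'(s)=\sigma(s)e^{i\lambda s}.
\]
This is an isometric immersion. Since $\im c$ is even, $\psi'(\Gamma)$ lies in a
hyperplane with normal $\hat N=(0,i)$, and $\ip{\psi'_*\mu}{\hat N}=\sin\theta$ by the
choice of $\lambda$. Moreover,
\[
\vec H'=\psi'_{ss}+(n-1)\frac{\cos s}\rho\,\psi'_s+\frac1\rho(\Delta j,0).
\]
As $k\to\infty$, $|\psi'_{ss}|$ tends uniformly to $(\pi-\theta)/\theta<1$, and it does
not depend on $R$. Fixing first $k$ and then $R$ large gives $|\vec H'|<H_\Sigma$.

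Now consider the ball of large radius $L$ centred at the origin. Translate the profile
circle of $\psi$ downwards until it meets the boundary sphere at angle $\theta$. The arc
inside the ball is parametrised by an interval $I_L$ that tends to $[-\theta,\theta]$. On
$I_L$ replace $c$ by $c_L=\ell e^{i\beta}$, where $\ell\beta'=(\sigma^2-\ell'^2)^{1/2}$
and $\beta(0)=0$, so that the speed is still $\sigma$. The new $\psi'$ is
$\theta$-capillary in the sphere of radius $L$ provided that, at the two ends,
\[
\ell^2+\varepsilon^2\rho^2=L^2,\qquad \ell\ell'+\varepsilon^2\rho\rho'=\pm L\sin\theta .
\]
These four conditions are met by $\ell=L+\im c-\im c(\theta)+P_L$, for a cubic polynomial
$P_L$ that tends to zero as $L\to\infty$. Since $|\im c'|<\sigma$, the curve $c_L$ is
well defined for large $L$, and $c_L'\to i\,\overline{c'}$ in $C^1$. Thus
$|\vec H'|<H_\Sigma$ persists. Rescaling by $1/L$ gives an example in a half-ball.
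\end{proof}

The failure occurs arbitrarily close to $\psi$. For $0<t\le\pi/2$ the immersions
$(\cos t\,\psi,\sin t\,\psi')$ are isometric and $\theta$-capillary, and their mean
curvature vectors are shorter than $H_\Sigma$.

Theorem~\ref{B} uses no integral formula. It rests on the classical idea, going back to
Darboux, of recovering a hypersurface from its metric and its distance to a point.

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\alpha,\alpha'$ be the second fundamental forms, and let $\psi^\perp,\psi'^\perp$ be
the normal parts of the position vectors. Put $u=|\psi|^2/2$ and $u'=|\psi'|^2/2$. Then
\begin{equation}\label{darboux}
\psi=\psi_*\nabla u+\psi^\perp,\qquad |\psi^\perp|^2=2u-|\nabla u|^2,\qquad
\nabla^2u=g+\ip\alpha{\psi^\perp},
\end{equation}
and likewise for $\psi'$.

We first show that $\phi=u'-u$, which vanishes on $\Gamma$, is identically zero. In
case (i) it is harmonic. In case (ii),
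\[
\Delta\phi\le H_\Sigma\bigl(|\psi'^\perp|-|\psi^\perp|\bigr)
=\frac{H_\Sigma}{|\psi'^\perp|+|\psi^\perp|}
\bigl(2\phi-\ip{\nabla(u+u')}{\nabla\phi}\bigr),
\]
and the fraction is bounded and nonnegative. The maximum principle gives $\phi\ge0$. Since
$\phi_\mu\ge0$ on $\Gamma$, the strong maximum principle and Hopf's lemma give
$\phi\equiv0$.

Let $U$ be a connected open set on which $\psi^\perp\ne0$. By \eqref{darboux}, the unit
fields $\xi=\psi^\perp/|\psi^\perp|$ and $\xi'=\psi'^\perp/|\psi'^\perp|$ are defined on
$U$ and satisfy $\ip{\alpha'}{\xi'}=\ip\alpha\xi$. On the other hand, the Gauss equation
gives
\[
|\alpha'|^2=|\alpha|^2+|\vec H'|^2-H_\Sigma^2\le|\alpha|^2=|\ip\alpha\xi|^2 .
\]
Hence $\alpha'=\ip\alpha\xi\,\xi'$. Then
$\nabla^\perp_X\psi'^\perp=-\alpha'(X,\nabla u)$ is a multiple of $\xi'$, so $\xi'$ is
parallel in the normal bundle. By the Gauss and Weingarten formulas, the linear isometry
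$B$ defined by $B\psi_*=\psi'_*$ and $B\xi=\xi'$ is constant on $U$, and $\psi'=B\psi$
there by \eqref{darboux}. In case (ii) we may take $U=\Sigma$. In case (i), the map
$\psi'-B\psi$ is harmonic, so it vanishes everywhere by unique continuation.

There remains case (i) with $\psi^\perp\equiv0$. Then $\nabla^2u=g$, so $u$ attains its
minimum at an interior point $o$, and $u(o)=0$ by \eqref{darboux}. Along a unit speed
geodesic from $o$ we get $|\psi|=|\psi'|=t$, so both images are rays. Thus
$\psi\circ\exp_o$ and $\psi'\circ\exp_o$ are linear isometries near the origin, and
unique continuation applies again.
\end{proof}

For Theorem~\ref{Cc} we use the full second fundamental form of $\Gamma$, of which only
the trace is used in \cite[Lemma 3.1]{G}.

\begin{lemma}\label{bdry}
Let $\psi,\psi'\colon\Sigma^n\to\R^{n+1}$ be isometric immersions, $\theta$-capillary in
$\Sph^n$. Then $\mu$ is a principal direction of both. If $\theta\ne\pi/2$, then for each
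component $\Gamma_j$ of $\Gamma$ there is $R_j\in O(n+1)$ such that $\psi'$ and
$R_j\psi$ agree to first order along $\Gamma_j$.
\end{lemma}

\begin{proof}
The function $\ip\psi\nu=\pm\cos\theta$ is locally constant on $\Gamma$. Differentiating
it along $X\in T\Gamma$ gives $\sin\theta\,h^\Sigma(X,\mu)=0$, and the same applies to
$\psi'$.

If $\theta\ne\pi/2$, then $e=(\psi_*\mu-\sin\theta\,\psi)/\cos\theta$ is a unit normal of
$\psi|_\Gamma$ in $\Sph^n$. For $X,X'\in T\Gamma$,
\[
\cos\theta\,\ip{e_X}{\psi_*X'}=\ip{\nabla_X\mu}{X'}-\sin\theta\,\ip X{X'} .
\]
The right side is intrinsic to $\Sigma$. So $\psi|_{\Gamma_j}$ and $\psi'|_{\Gamma_j}$
have the same second fundamental form with respect to $e$ and its analogue $e'$. The
fundamental theorem of hypersurfaces in $\Sph^n$ gives $R_j$ with $R_j\psi=\psi'$ and
$R_je=e'$ on $\Gamma_j$. Consequently $R_j\psi_*\mu=\psi'_*\mu$.
\end{proof}

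\begin{proof}[Proof of Theorem~\ref{Cc}]
(i) Let $T_j$ be the component of $T$ bounded by $\Gamma_j$. By Lemma~\ref{reg}(b) there
is a regular harmonic map $F$ with $F=\psi'$ on $\Sigma$ and $F=R_jx$ on $T_j$. We apply
Lemma~\ref{reilly} with $V=1$. The face $\Sigma$ contributes a nonnegative amount by
\eqref{sigma}. The integrand on $T_j$ is
\[
-2n\ip{F_N}{R_jx}+n|F_N|^2+n=n|F_N-R_jx|^2\ge0 .
\]
Along $\Gamma_j$ the differential of $F$ agrees with $R_j$ on the tangent spaces of both
faces, so it equals $R_j$. Thus $\ip{F_\nu}{F_\mu}=\ip{F_N}{F_{\bar\nu}}=0$, and the
corner term vanishes. Hence $F$ is affine, with orthogonal linear part $R_j$.

(ii) We use the common relative nullity, as in the proof of Sacksteder's theorem in
\cite{FG}. Let $A,A'$ be the shape operators, which are defined up to sign, and suppose
that the open set $U=\{A'\ne\pm A\}$ is not empty. The Gauss equation gives
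$A\wedge A=A'\wedge A'$. Therefore both operators have rank at most two on $U$, and they
have the same kernel if one has rank two. So $\mathcal D=\ker A\cap\ker A'$ has dimension
at least $n-2\ge1$ on $U$. Let $U_0$ be the open subset of $U$ where this dimension is
smallest.

Now $\mathcal D$ is the relative nullity of the isometric immersion
$(\psi,\psi')/\sqrt2$, and we recall its standard properties \cite[Chapter 7]{DT}. On
$U_0$ it is a totally geodesic distribution. If $\gamma\colon[0,b]\to\Sigma$ is a
geodesic with $\gamma([0,b))$ in a leaf, then $\dim\mathcal D$ is constant on $[0,b]$,
and the splitting tensor $C$ along $\gamma$ extends smoothly to $b$. By the Codazzi
equation, $A$ and $A'$ solve the same linear equation $\nabla_{\dot\gamma}A=AC$. So
$A\pm A'$ cannot vanish at $\gamma(b)$, and $\gamma(b)\in U_0$.

Start such a geodesic at an interior point of $U_0$. Its image under $\psi$ is a straight
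segment issuing from the open ball, so it reaches $\Gamma$ transversally at a point
$y\in U_0$. Since $\mu$ is principal and $\ip{\dot\gamma}\mu\ne0$, we get
$A\mu=A'\mu=0$ at $y$. If $\theta\ne\pi/2$, Lemma~\ref{bdry} gives $A'=\pm A$ on
$T_y\Gamma$, which contradicts $y\in U$.

If $\theta=\pi/2$, note that $\mathcal D$ is transversal to $\Gamma$ at all $q\in\Gamma$
near $y$, and so contains $\mu$ there. The geodesic $\exp_q(-t\mu)$, $0\le t<1$, stays in
a leaf, and its images are $(1-t)\psi(q)$ and $(1-t)\psi'(q)$. Both immersions are thus
cones along these geodesics, on which $|A|$ and $|A'|$ are proportional to $(1-t)^{-1}$.
As they are bounded, $A=A'=0$ at $y$, again a contradiction.

Hence $A'=\pm A$ everywhere. On the connected open set $\{A\ne0\}$ this defines an
isometry of the normal bundles that preserves the second fundamental forms. After a rigid
motion, $\psi'=\psi$ on that set. (If it is empty, we match the immersions to first order
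at one point.) Then $\nabla^2(\psi'-\psi)=\alpha'-\alpha$ vanishes on all of $\Sigma$,
and therefore $\psi'=\psi$.
\end{proof}

\section{Capillary Heintze--Karcher inequalities in substatic manifolds}\label{secHK}

We assume the hypotheses of Theorem~\ref{D}, except for \eqref{wind}, and set
\[
W=\cos\theta\,Y,\qquad f=V+\ip W\nu .
\]
We move $\Sigma$ with velocity $-(V\nu+W)$. For $W=0$ this is Brendle's flow \cite{Br}.
For $|W|<V$ it is the normal flow of a Randers metric, as in \cite{WX24,HWXZ}. That
metric ceases to exist where $|W|\ge V$, so we use instead the Lorentzian description of
Zermelo's navigation problem (see \cite{CJS}).

A Lipschitz path $\gamma$ in $\overline\Omega$ is \emph{admissible} if
$|\dot\gamma-W|\le V$ almost everywhere. It is \emph{strict} if it is piecewise smooth
and $|\dot\gamma-W|<V$. These conditions say that its graph is causal, respectively
timelike, for the metric
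\[
\mathbf g=-V^2dt^2+g(dx-W\,dt,\,dx-W\,dt).
\]
A point \emph{reaches $\Sigma$} if an admissible path leads from it to $\Sigma$.

The null geodesics of $\mathbf g$, parametrised by $t$, are the trajectories of the
Hamiltonian $V|\xi|+\ip\xi W$. Put $e=\xi/|\xi|$. Since $W$ is Killing, their equations
are
\begin{equation}\label{ode}
\dot\gamma=W+Ve,\qquad
\bar\nabla_{\dot\gamma}e=\bar\nabla_eW-\bar\nabla V+V_e\,e,\qquad
\frac d{dt}|\xi|=-V_e|\xi| .
\end{equation}
For $y\in\Sigma\setminus\Gamma$ let $\Phi_t(y)=\gamma(-t)$, where $\gamma(0)=y$ and
$e(0)=\nu(y)$. Let $\tau(y)\in[0,\infty]$ be the supremum of those $t$ such that, for all
$s\in(0,t)$, the point $\Phi_s(y)$ lies in $\Omega$ and $d\Phi_s$ is injective at $y$.

The $V$-convexity of $T$ enters only through the next lemma.

\begin{lemma}\label{trans}
If a solution of \eqref{ode} lies in $\Omega$ for $t<t_1$ and $\gamma(t_1)\in T$, then
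$\ip{\dot\gamma(t_1)}N>0$.
\end{lemma}

\begin{proof}
Near $\gamma(t_1)$, let $r$ be the signed distance to $S$, positive in $\Omega$, and
extend $N$ as $-\bar\nabla r$. Along solutions, $\dot r$ and $\ddot r$ are smooth
functions of $(\gamma,e)$. At points of $T$ we have $-\dot r=V(\cos\theta+\ip eN)$.

Consider the set $\mathcal Z=\{(x,e):x\in T,\ \ip eN=-\cos\theta\}$. On $\mathcal Z$ we
have $e=e^\top-\cos\theta\,N$, and $\dot\gamma=W^\top+Ve^\top$ is tangent to $T$. Using
$\ip{\bar\nabla_NW}N=0$ and $\ip WN=\cos\theta\,V$ on $T$, we find
\begin{align*}
\ip{\bar\nabla_eW}N&=\cos\theta\,V_{e^\top}-h^T(e^\top,W^\top),\\
\ip{-\bar\nabla V+V_e\,e}N&=-\sin^2\theta\,V_N-\cos\theta\,V_{e^\top},\\
\ip e{\bar\nabla_{\dot\gamma}N}&=h^T(e^\top,W^\top)+Vh^T(e^\top,e^\top).
\end{align*}
The sum of these is $\frac d{dt}\ip eN$, and $|e^\top|=\sin\theta$. Therefore
\[
\ddot r=-V^2\mathcal B_V^T(e^\top,e^\top)\le0\quad\text{on }\mathcal Z .
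\]
Every point of $\overline\Omega$ near $\gamma(t_1)$ lies within distance $Cr$ of $T$.
Since $\sin\theta\ne0$, the pair $(\gamma,e)$ lies within distance $C(r+|\dot r|)$ of
$\mathcal Z$. Hence $\ddot r\le C(r+|\dot r|)$, and Hopf's lemma in one variable gives
$\dot r(t_1)<0$.
\end{proof}

\begin{lemma}\label{cover}
If $x\in\Omega$ reaches $\Sigma$, then $x=\Phi_t(y)$ for some
$y\in\Sigma\setminus\Gamma$ with $f(y)\ge0$ and some $t\in(0,\tau(y)]$.
\end{lemma}

\begin{proof}
The admissible velocities at each point form a compact convex set. So, by the
Arzel\`a--Ascoli theorem, there is a fastest admissible path
$\gamma\colon[0,t_0]\to\overline\Omega$ from $x$ to $\Sigma$. A strict path can be
traversed slightly faster, and consequently
\begin{quote}
$(\dagger)$ for $0\le a<b\le t_0$, no strict path defined on $[a,b]$ starts at
$\gamma(a)$ and ends at $\gamma(b)$ or on $\Sigma$.
\end{quote}
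Let $t_1$ be the first time at which $\gamma$ meets $\partial\Omega$, and let
$y=\gamma(t_1)$. By $(\dagger)$, the graph of $\gamma|_{[0,t_1)}$ is an achronal causal
curve in $\R\times\Omega$, hence a null geodesic up to parametrisation
\cite[\S4.5]{HE}. So $\gamma$ solves \eqref{ode} on $[0,t_1]$. Let $v=W+Ve$ be its
velocity on arrival at $y$, and let $\mathbf B\subset T_y\overline M$ be the open ball
with centre $W$ and radius $V$. Choose coordinates centred at $y$ in which
$\overline\Omega$ is a half-space or a quadrant.

Suppose that $y\in T\setminus\Gamma$, so that $t_1<t_0$. Along a sequence
$\delta\downarrow0$, the vectors $\gamma(t_1+\delta)/\delta$ converge to some
$v_+\in\overline{\mathbf B}$ with $\ip{v_+}N\le0$. By Lemma~\ref{trans}, $v_+\ne v$, so
$(v+v_+)/2\in\mathbf B$. For small $\delta$ in this sequence, the coordinate segment from
$\gamma(t_1-\delta)$ to $\gamma(t_1+\delta)$, traversed in time $2\delta$, is therefore
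strict. This contradicts $(\dagger)$. Hence $y\in\Sigma$ and $t_1=t_0$.

Next, let $X$ be a vector with $\ip X\nu\ge0$, and also with $\ip XN\le0$ if
$y\in\Gamma$. We claim that $\ip eX\ge0$. Otherwise $v+\varepsilon X\in\mathbf B$ for
some $\varepsilon>0$. For small $\delta$, the segment from $\gamma(t_0-\delta)$ to
$\delta\varepsilon X$, traversed in time $\delta$ and stopped when it meets $\Sigma$, is
then strict, contrary to $(\dagger)$.

If $y\in\Gamma$, the claim says that $e$ is a nonnegative combination of $\nu$ and $-N$.
These two vectors make an angle at most $\theta$. So $\ip eN\le-\cos\theta$, that is,
$\ip vN\le0$, which contradicts Lemma~\ref{trans}. Thus $y\notin\Gamma$, and the claim
gives $e=\nu$. It follows that $x=\Phi_{t_0}(y)$ and $f(y)=\ip v\nu\ge0$.

Finally, suppose that $d\Phi_s$ is singular at $y$ for some $s\in(0,t_0)$. Then the
spacelike submanifold $P=\{t_0\}\times(\Sigma\setminus\Gamma)$ has a focal point in the
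interior of the graph of $\gamma$, which is a null geodesic normal to $P$. In this
situation there are timelike curves from $(0,x)$ to $P$ arbitrarily close to the graph
\cite[Proposition 10.48]{ON}. Their projections avoid $T$, because $\gamma$ does.
Stopping one of them when it first meets $\Sigma$ contradicts $(\dagger)$. Hence
$t_0\le\tau(y)$.
\end{proof}

\begin{proposition}\label{ineq}
If almost every point of $\Omega$ reaches $\Sigma$, then the conclusions of
Theorem~\ref{D} hold.
\end{proposition}

\begin{proof}
The Hamiltonian is homogeneous of degree one, so its flow preserves the canonical
one-form. Hence, for $t<\tau(y)$, the vector $e$ is a unit normal of the immersion
$\Phi_t$ near $y$. We denote it by $\nu$ again, so that $\partial_t\Phi=-V\nu-W$. Let
$J$, $h$ and $H$ be the Jacobian, second fundamental form and mean curvature of $\Phi_t$,
and let $f=V+\ip W\nu$ along $\Phi_t$.

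A Killing field changes neither $J$ nor $H$. The usual variation formulas give
$\partial_tJ=-VHJ$ and
\[
\partial_tH=\Delta V+\bigl(|h|^2+\Ric(\nu,\nu)\bigr)V
=\mathcal Q_V(\nu,\nu)+V|h|^2-V_\nu H .
\]
The Hamiltonian $|\xi|f$ is conserved, so \eqref{ode} gives $\partial_tf=-V_\nu f$. Thus
$H$ stays positive and $f$ keeps its sign. Let $h^\circ$ be the traceless part of $h$.
Where $f\ge0$,
\[
-\partial_t\Bigl(\frac{fJ}H\Bigr)
=fJ\Bigl(V+\frac{\mathcal Q_V(\nu,\nu)+V|h|^2}{H^2}\Bigr)
\ge VfJ\Bigl(\frac{n+1}n+\frac{|h^\circ|^2}{H^2}\Bigr).
\]
The map $(y,t)\mapsto\Phi_t(y)$ has Jacobian $|f|J$. Integrating, and using
Lemma~\ref{cover} and the area formula, we obtain
\[
\int_\Sigma\frac{f_+}{H_\Sigma}
\ge\int_{\{f\ge0\}}\int_0^{\tau}VfJ\Bigl(\frac{n+1}n+\frac{|h^\circ|^2}{H^2}\Bigr)dt\,dA
\ge\frac{n+1}n\int_\Omega V .
\]
We have $\tau>0$ at the interior points where $f>0$, so equality forces $h^\circ=0$
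there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
If $\theta\le\pi/2$, then $|W|<V$ by \eqref{wind}. Every sufficiently slow path is
admissible, so every point reaches $\Sigma$.

For any $\theta$, choose a smooth field $Z$ near $\overline\Omega$ with $\dv Z=1$, by
solving a Poisson equation on a slightly larger domain. For small $\varepsilon>0$ the
trajectories of $W+\varepsilon Z$ are admissible, and its flow multiplies volume by
$e^{\varepsilon t}$. As $\Omega$ has finite volume, the trajectory of almost every point
meets $\partial\Omega$. If $\theta>\pi/2$ and $\varepsilon$ is small, then
$\ip{W+\varepsilon Z}N<0$ on $T$, so the first point of contact lies on $\Sigma$. In both
cases Proposition~\ref{ineq} applies.
\end{proof}

\subsection{Half-balls in space forms}

In the space form of curvature $K=0,1,-1$, let $\sn r$ be $r$, $\sin r$, $\sinh r$
respectively, and let $\cs=\sn'$. Use polar coordinates $(r,\omega)$, and let
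$S=\{r=R\}$, with $R<\pi/2$ if $K=1$. As in \cite{WX19,G}, put
\begin{equation}\label{fields}
V=\omega_{n+1}\sn r,\qquad V_0=\cs r,\qquad
Y=\sn R\,(V_0\bar\nabla V-V\bar\nabla V_0).
\end{equation}
Both potentials satisfy $\bar\nabla^2u=-Kug$. So $\mathcal Q_V=0$ and $Y$ is Killing, and
on $S$ we have $\mathcal B_V^S=0$ and $\ip YN=V$. We suppose that $\overline\Omega$ lies
in the half-ball $\{r\le R,\ V>0\}$. In the Euclidean unit ball, $V=x_{n+1}$ and
$Y=\partial/\partial x_{n+1}$.

\begin{proof}[Proof of Theorem~\ref{E}]
For the first assertion we may assume that $\theta<\pi/2$. We have just seen that almost
every point is joined to $\partial\Omega$ by an admissible path. By
Proposition~\ref{ineq}, it suffices to show that every point of $T$ reaches $\Gamma$.

Let $\beta$ be the polar angle on $S$, measured from the pole $o$ at which
$\omega_{n+1}=1$. On $T$ the field $Y^\top$ points towards $o$ and has length
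$V\cs R\tan\beta$. Hence $G=\{x\in S:|W|<V\}$ is an open cap centred at $o$. The
trajectories of $W^\top$ in $T$ are admissible, because $|W^\top-W|=V\cos\theta$. They
converge to $o$ unless they meet $\Gamma$, so we are done if $o\notin T$. Slow paths in
$G\cap T$ are admissible, so we are also done if $\Gamma$ meets $G$. It remains to prove
that $\Gamma$ meets $G$ when $o\in T\setminus\Gamma$.

Let $y$ be a point of $\Sigma$ at which $V/V_0$ attains its maximum $m$, and put
$\ell=V-mV_0$. The part of the closed ball where $\ell>0$ is connected, contains $o$ and
misses $\Sigma$. It therefore lies in $\overline\Omega$. On $\Sigma$ we have
\[
\ell\le0=\ell(y),\qquad \Delta_\Sigma\ell=-nK\ell-H_\Sigma\ell_\nu .
\]
If $\Sigma$ were tangent to $\{\ell=0\}$ at $y$, then $\ell_\nu(y)<0$, and so
$\Delta_\Sigma\ell>0$ near $y$. As $\nabla^\Sigma\ell(y)=0$, this would contradict the
maximum principle or Hopf's lemma. Hence $y\in\Gamma$, and at $y$ the angle of the solid
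cap $\{\ell\ge0\}$ is strictly smaller than that of $\Omega$. The unit normal of
$\{\ell=0\}$ is $Y/|Y|$, so the cosine of this angle is $V/|Y|$. Thus
$\cos\theta\,|Y|<V$ at $y$, that is, $y\in G$.

We now construct the counterexample. In the Euclidean unit ball,
$f=x_{n+1}+\cos\theta\,\nu_{n+1}$. Take $\theta$-capillary spherical caps in the
half-ball that shrink to a point $q$ of the equator. On them $x_{n+1}\to0$, while their
Gauss images converge to the cap of angular radius $\theta$ about $-q$, on which
$\nu_{n+1}$ takes both signs. Since $\cos\theta\ne0$, one of these hypersurfaces has an
interior point $y$ with $f(y)<0$.

Near $y$, write it as the graph of a radial, strictly convex function $u_0(s)$ over its
tangent plane. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $[0,\delta]$ and
to $1$ on $[2\delta,\infty)$. For $0<\varepsilon<1$ define $u_\varepsilon$ by
\[
u_\varepsilon'=\bigl(\varepsilon+(1-\varepsilon)\chi\bigr)u_0',\qquad
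u_\varepsilon=u_0\ \text{ for }s\ge2\delta .
\]
Replacing $u_0$ by $u_\varepsilon$ gives a strictly convex $\theta$-capillary
hypersurface. If $\delta$ is small, then $f\le f(y)/2$ on the modified part, for all
$\varepsilon$. On $\{s\le\delta\}$ we have $0<H_\Sigma\le C\varepsilon$. The left side of
\eqref{conj} therefore tends to $-\infty$ as $\varepsilon\to0$.
\end{proof}

\end{document}
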